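# Where the regularity of a Hibi ring is attained

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ene, Herzog and Saeedi Madani computed the regularity of a Hibi ring, which is the index of the last row of its Betti table. We study which entries of that row are nonzero. For every finite poset and every field, we place the length of the row between the optimum of an explicit packing problem and the optimum of its linear relaxation. This yields a closed formula that is an upper bound for all posets. It is exact for all posets with pure principal ideals and all posets of rank at most 3. As applications we find all nonzero positions in the last row for every Segre product of projective spaces and every complex Schubert variety in a Grassmannian.

## 1. Introduction

Let $K$ be a field, $P$ a nonempty finite poset, and $L$ its lattice of order ideals. Let $S=K[x_\alpha:\alpha\in L]$, and let $R=S/I_L$ be the Hibi ring. Put
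$$h=\operatorname{rank}P+1,\qquad c=|L|-|P|-1,\qquad \rho=|P|-h .$$
Thus $h$ is the number of elements in a longest chain of $P$.

Hibi [H] showed that $R$ is a Cohen–Macaulay domain of dimension $|P|+1$, so $\operatorname{pd}_SR=c$. The main theorem of [EHS] says that $\operatorname{reg}I_L=|P|-\operatorname{rank}P$, that is, $\operatorname{reg}R=\rho$. Its proof uses the Hilbert series and detects one nonzero entry in row $\rho$, namely $\beta_{c,c+\rho}$. By duality (Lemma 1) there is an integer $\lambda\ge0$ with
$$\beta_{i,i+\rho}(R)\ne0\iff c-\lambda\le i\le c. \tag{1}$$
So $\lambda$ determines all homological degrees in which the regularity is attained.

### Previous results

- The last *column* of the Betti table is well understood. Ene, Herzog, Hibi and Saeedi Madani [EHHS] showed that $\beta_{c,c+\rho}=1$ if and only if every element of $P$ lies on a longest chain. Miyazaki proved that $R$ is level when all principal ideals of $P$ are pure [M1], and later characterized levelness [M2]. Results on the first syzygies are surveyed in [E].
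- Green's vanishing theorem [G, EK] gives the general bound $\lambda\le\beta_{c,c+\rho}-1$.
- Lemmens [Le] determined the first nonzero entry of the last row for normal polytopes with an interior lattice point. Order polytopes have no such point.
- If $P$ is a disjoint union of chains, then $R$ is a Segre product. In characteristic zero, Lascoux [La] found the whole resolution for two factors. Oeding, Raicu and Sam [ORS] proved a vanishing theorem over $\mathbb C$ for any number of factors. They showed that it is sharp for two factors, for products of $\mathbb P^1$, and for the last row in the Gorenstein case.

### New results

The *slack* of $q\in P$ is
$$s(q)=h-\max\{|C|: C\text{ a chain containing }q\}.$$
Define
$$\sigma(P)=\sum_{A}\ \min_{q\in A}s(q),$$
where $A$ runs over the nonempty antichains of $P$.

For nonempty $\Delta\subseteq L$, let $D(\Delta)$ be the set of elements of $P$ that belong to some but not all members of $\Delta$. For an interval, $D([\alpha,\beta])=\beta\setminus\alpha$.

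A *fractional packing* assigns a real number $y_\Delta\ge0$ to each interval $\Delta$ of $L$, subject to
$$\sum_{\Delta\ni\alpha}y_\Delta\le1\quad(\alpha\in L),\qquad \sum_{\Delta:\,D(\Delta)\cap C\neq\emptyset}y_\Delta\le h-|C|\quad(C\text{ a chain of }P). \tag{2}$$
Its *value* is $\sum_\Delta(|\Delta|-1)y_\Delta$. A *packing* is an integral solution of (2). In other words, it is a family of disjoint intervals $\Delta_i$ such that each chain $C$ meets at most $h-|C|$ of the sets $D(\Delta_i)$.

Let $\nu(P)$ and $\nu^*(P)$ be the largest values of a packing and of a fractional packing.

**Theorem A.** *For every $P$ and every field $K$,*
$$\max_{q\in P}s(q)\ \le\ \nu(P)\ \le\ \lambda\ \le\ \nu^*(P)\ \le\ \sigma(P).$$

In particular, the regularity is attained only at the last step of the resolution if and only if every element of $P$ lies on a longest chain. The bound $\sigma(P)$ is never worse than Green's bound and can be exponentially smaller (Remark 7).

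**Theorem B.** *Suppose that all principal ideals of $P$ are pure, or that all principal filters of $P$ are pure, or that $\operatorname{rank}P\le3$. Then, over every field,*
$$\beta_{i,i+\rho}(R)\neq0\iff c-\sigma(P)\le i\le c .$$

Here *pure* means that all maximal chains have the same size. Theorem B covers all rooted forests and all order ideals in pure posets. The bound on the rank is optimal (Example 6).

**Theorem C.**

1. *Let $a_1\ge\dots\ge a_n\ge1$. Over every field, the last row of the Betti table of the Segre embedding of $\mathbb P^{a_1}\times\dots\times\mathbb P^{a_n}$ is nonzero exactly in the homological degrees $i$ with*
$$\sum_{k=2}^n a_k\Big(\prod_{l=k}^n(a_l+1)-1\Big)\ \le\ i\ \le\ \prod_{l=1}^n(a_l+1)-1-\sum_{l=1}^na_l .$$
2. *Let $X_\mu$ be a Schubert variety in a complex Grassmannian, in its Plücker embedding, and let $P$ be the Young diagram of $\mu$. The last row of the Betti table of $X_\mu$ in its linear span is nonzero exactly for $c-\sigma(P)\le i\le c$.*

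Over $\mathbb C$, the vanishing half of part 1 is due to [ORS]. Part 1 shows that their bound for the last row is always sharp and holds in every characteristic.

For an arbitrary poset, Theorem A determines $\lambda$ whenever $\nu(P)=\lfloor\nu^*(P)\rfloor$. I do not know whether $\lambda=\nu(P)$ always holds.

The main work is the inequality $\lambda\le\nu^*(P)$. It follows from a general inequality for simplicial cycles (Theorem 3), which we prove by restricting to a generic rational curve.

## 2. Preliminaries

Let $\hat P=P\cup\{-\infty,\infty\}$. To a function $v:\hat P\to\mathbb Z$ with $v(\infty)=0$ attach the Laurent monomial $t^v=\prod_{a\ne\infty}t_a^{v(a)}$, of degree $v(-\infty)$. For $\alpha\in L$, let $\chi_\alpha$ be the indicator function of $\alpha\cup\{-\infty\}$.

By [H], we have $R=K[t^{\chi_\alpha}:\alpha\in L]$, and the graded canonical module $\omega_R$ has as a basis the $t^v$ with $v$ strictly order-reversing. The least degree of such a monomial is $h+1$ [EHS].

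For $a<b$ in $\hat P$, put
$$L(a,b)=\{\alpha\in L:\chi_\alpha(a)=1,\ \chi_\alpha(b)=0\}.$$
Let $C=\{a_1<\dots<a_m\}$ be a chain of $P$, and put $a_0=-\infty$ and $a_{m+1}=\infty$. The sets $L(a_i,a_{i+1})=\{\alpha:|\alpha\cap C|=i\}$ form a partition $\pi_C$ of $L$.

We say that a partition *splits* a nonempty set if the set is not contained in a single block. Then
$$\pi_C\text{ splits }\Delta\iff C\cap D(\Delta)\ne\emptyset. \tag{3}$$

Let $V$ be the vector space with basis $e_\alpha$, $\alpha\in L$. For $J\subseteq L$, let $e_J$ be the wedge product of the $e_\alpha$ with $\alpha\in J$, taken in a fixed order. Let $\delta$ be the Koszul differential, with $\delta(e_\alpha)=x_\alpha$.

**Lemma 1.** *Let $B$ be a graded Cohen–Macaulay quotient of $S$ with the same Hilbert series as $R$. Put*
$$Z_p(B)=\ker\big(\delta:\textstyle\bigwedge^pV\otimes(\omega_B)_{h+1}\to\bigwedge^{p-1}V\otimes(\omega_B)_{h+2}\big).$$
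*Then $\operatorname{reg}B=\rho$ and $\beta_{c-p,\,c-p+\rho}(B)=\dim Z_p(B)$. The integers $p$ with $Z_p(B)\ne0$ form an interval starting at $0$.*

*Proof.* The Hilbert series of $B$ determines that of $\omega_B$, so $\omega_B$ begins in degree $h+1$. Hence $\operatorname{Tor}^S_p(\omega_B,K)_j$ is zero for $j<p+h+1$ and equals $Z_p(B)$ for $j=p+h+1$.

Dualizing the minimal resolution of $B$ gives $\beta_{p,j}(\omega_B)=\beta_{c-p,|L|-j}(B)$. Since $|L|-h-1=c+\rho$ and $Z_0(B)\neq0$, the first two assertions follow.

Contraction with a dual basis vector $e_\alpha^*$ anticommutes with $\delta$. For $p\geq1$, a suitable contraction therefore sends a given nonzero element of $Z_p(B)$ to a nonzero element of $Z_{p-1}(B)$. ∎

Thus (1) holds with $\lambda=\max\{p:Z_p(R)\neq0\}$.

## 3. Syzygies from packings

Products of Koszul boundaries are a classical source of cycles; see for example [BCR]. The packing condition allows such a product to be moved into the lowest degree of $\omega_R$.

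**Proposition 2.** $\nu(P)\le\lambda$.

*Proof.* Let $\Delta_1,\dots,\Delta_k$ be a packing of value $p$, and let $U=\bigcup_i\Delta_i$. The product
$$Z=\delta(e_{\Delta_1})\wedge\dots\wedge\delta(e_{\Delta_k})=\sum_{\alpha_1\in\Delta_1,\dots,\alpha_k\in\Delta_k}\pm\, e_{U\setminus\{\alpha_1,\dots,\alpha_k\}}\otimes t^{\chi_{\alpha_1}+\dots+\chi_{\alpha_k}}$$
is a nonzero cycle in $\bigwedge^pV\otimes R_k$.

For $a<b$ in $\hat P$, let $n(a,b)$ be the number of $i$ with $\Delta_i\subseteq L(a,b)$. Every exponent $u=\sum_i\chi_{\alpha_i}$ occurring in $Z$ satisfies $u(a)-u(b)\ge n(a,b)$.

Define $v(\infty)=0$ and
$$v(a)=\max_{a=a_0<\dots<a_{m+1}=\infty}\ \sum_{l=0}^{m}\big(1-n(a_l,a_{l+1})\big).$$
Then $v(a)-v(b)\ge1-n(a,b)$ for $a<b$. Hence each $u+v$ is strictly order-reversing.

For a chain $C$ of $P$, let $N_C$ be the number of sets $D(\Delta_i)$ that meet $C$. By (3), the sum attached to $C\cup\{\pm\infty\}$ equals $|C|+1-(k-N_C)$. Since $0\le N_C\le h-|C|$, this is at most $h+1-k$, with equality when $|C|=h$.

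So $v(-\infty)=h+1-k$, and $t^vZ$ is a nonzero element of $Z_p(R)$. ∎

## 4. An inequality for simplicial cycles

In this section $X$ is any nonempty finite set. Let $\partial$ be the simplicial boundary map on $\bigwedge K^X$, that is, the antiderivation with $\partial e_x=1$ for all $x\in X$.

For a nonzero $p$-vector $z=\sum_Jz_Je_J$ over any field and a partition $\pi$ of $X$, put
$$m_z(Y)=\max\{|J\cap Y|:z_J\ne0\},\qquad w_\pi(z)=\sum_{Y\in\pi}m_z(Y)-p .$$
For another partition $\Pi$ of $X$, let $\operatorname{sp}(\pi,\Pi)$ be the number of blocks of $\Pi$ that $\pi$ splits.

**Theorem 3.** *Let $0\ne z\in\bigwedge^pK^X$ with $\partial z=0$. Let a rational number $\gamma_\pi\ge0$ be given for each partition $\pi$ of $X$. Then there is a partition $\Pi$ of $X$ with*
$$p-\sum_\pi\gamma_\pi w_\pi(z)\ \le\ |X|-|\Pi|-\sum_\pi\gamma_\pi\operatorname{sp}(\pi,\Pi).$$

The statement is in the spirit of Brenner's stability criterion for monomial syzygy bundles [Br]. Passing to a curve to control tensors is an idea used by Faltings and Wüstholz [FW]. Steps 2 and 3 below are a characteristic-free analogue of the Grauert–Mülich argument. The polynomials $f_x$ are of the kind that occur in the GM-MDS theorem [Lo]. The proof uses none of these results.

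We first treat decomposable cycles.

**Lemma 4.** *Let $E$ be a field. Let $F\subseteq E^X$ be an $\ell$-dimensional subspace all of whose vectors have coordinate sum zero, and let $\varphi$ span $\bigwedge^\ell F$. Then there is a partition $\Pi$ of $X$ such that $\ell\le|X|-|\Pi|$ and $\operatorname{sp}(\pi,\Pi)\le w_\pi(\varphi)$ for all $\pi$.*

*Proof.* Let $F_Y$ be the coordinate projection of $F$ to $E^Y\subseteq E^X$. Then $\dim F_Y=m_\varphi(Y)$, because every independent set of columns of a matrix extends to a column basis.

Choose a partition $\Pi$ with $F=\bigoplus_{\Delta\in\Pi}F_\Delta$ and with as many blocks as possible. Since $F_\Delta\subseteq F$, its vectors have coordinate sum zero, so $\dim F_\Delta\le|\Delta|-1$. This gives the first inequality.

Next,
$$w_\pi(\varphi)=\sum_{\Delta\in\Pi}\Big(\sum_{Y\in\pi}\dim F_{Y\cap\Delta}-\dim F_\Delta\Big).$$
Each bracket is nonnegative, since $F_\Delta\subseteq\bigoplus_YF_{Y\cap\Delta}$. If $\pi$ splits $\Delta$, this inclusion is strict by the choice of $\Pi$. This gives the second inequality. ∎

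*Proof of Theorem 3.* Let $N$ be a positive integer such that all $N\gamma_\pi$ are integers. Let $\pi_1,\dots,\pi_n$ be a list in which each $\pi$ occurs $N\gamma_\pi$ times. We shall find a partition $\Pi$ with
$$Np-\sum_jw_{\pi_j}(z)\le N(|X|-|\Pi|)-\sum_j\operatorname{sp}(\pi_j,\Pi)+|X|^2. \tag{4}$$
Since $X$ has only finitely many partitions, the theorem follows on dividing by $N$ and letting $N\to\infty$.

**Step 1: a generic rational curve.** Take independent indeterminates $a_{j,Y}$, for $1\le j\le n$ and $Y\in\pi_j$. Let $E$ be the field they generate over $K$. For $x\in X$ and $J\subseteq X$, put
$$f_x=\prod_{(j,Y):\,x\in Y}(T-a_{j,Y})\in E[T],\qquad f_J=\prod_{x\in J}f_x=\prod_{j,Y}(T-a_{j,Y})^{|J\cap Y|}.$$
The module
$$M=\Big\{g\in E[T]^X:\sum_xf_xg_x=0\Big\}$$
is a free direct summand of $E[T]^X$ of rank $|X|-1$.

The degree of a polynomial vector is the largest degree of an entry. Choose a basis $g_1,\dots,g_{|X|-1}$ of $M$ whose degrees $d_1\le d_2\le\cdots$ have the least possible sum.

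The leading coefficient vectors of the $g_i$ are linearly independent over $E$. Otherwise a linear relation among them could be used to lower the degree of a basis vector of largest degree occurring in it. Consequently
$$\deg\sum_iu_ig_i=\max_i(\deg u_i+d_i) \tag{5}$$
for polynomials $u_i$ over $E$ or any extension field of $E$. The same rule holds for the basis $g_{i_1}\wedge\dots\wedge g_{i_p}$ of $\bigwedge^pM$, with degrees $d_{i_1}+\dots+d_{i_p}$, since its leading coefficients are also independent.

Let $\partial_f$ be the Koszul differential with $\partial_fe_x=f_x$. Writing $E[T]^X=M\oplus E[T]g_0$, where $\partial_fg_0\ne0$, shows that its kernel on $\bigwedge^pE[T]^X$ is $\bigwedge^pM$.

Since $\partial z=0$, the nonzero element
$$\tilde z=\prod_{j,Y}(T-a_{j,Y})^{m_z(Y)}\cdot\sum_J\frac{z_J}{f_J}\,e_J$$
satisfies $\partial_f\tilde z=0$. Its nonzero coefficients are polynomials of degree $\sum_jw_{\pi_j}(z)$. Therefore
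$$d_1+\dots+d_p\le\sum_jw_{\pi_j}(z). \tag{6}$$

**Step 2: a gap in the degrees.** There are only $|X|-1$ numbers $d_i$. So there is an integer $d$ with $N\le d<N+|X|$ such that no $d_i$ equals $d+1$.

Let $\ell$ be the number of $i$ with $d_i\le d$. By (6),
$$Np-\sum_jw_{\pi_j}(z)\le\sum_{i\le p}(d-d_i)\le\sum_{i\le\ell}(d-d_i)\le N\ell-\sum_{i\le\ell}d_i+|X|^2. \tag{7}$$

Let $F\subseteq E(T)^X$ be the span of the vectors $(f_xg_{i,x})_{x\in X}$ for $i\le\ell$. It has dimension $\ell$, and its vectors have coordinate sum zero. Let $\varphi=\sum_J\varphi_Je_J$ span $\bigwedge^\ell F$, normalized so that $\varphi_{J_0}=1$ for some $J_0$.

**Step 3: all $\varphi_J$ lie in $K(T)$.** Fix $a=a_{j,Y}$. Let $a'$ be a new indeterminate and put $E'=E(a')$. Let $\tau:E(T)\to E'(T)$ be the embedding that sends $a$ to $a'$ and fixes $K$, $T$ and the other indeterminates.

For $g=g_i$ with $i\le\ell$, define
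$$g'_x=\begin{cases}(T-a')\,\tau(g_x)&\text{if }x\in Y,\\ (T-a)\,\tau(g_x)&\text{if }x\notin Y.\end{cases}$$
Then
$$f_xg'_x=(T-a)\,\tau(f_xg_x)\qquad\text{for every }x\in X.$$
Thus $g'$ lies in $M\otimes_EE'$, and it has degree at most $d+1$. By (5) and the choice of $d$, it is an $E'[T]$-linear combination of $g_1,\dots,g_\ell$.

It follows that $\tau$ maps a basis of $F$ into $F\otimes_{E(T)}E'(T)$, and hence to a basis of that space. So $\tau(\varphi)$ is proportional to $\varphi$, and the normalization gives $\tau(\varphi)=\varphi$. Therefore no $\varphi_J$ involves $a$. Since $a$ was arbitrary, all $\varphi_J$ lie in $K(T)$.

**Step 4: counting zeros.** Write $g_1\wedge\dots\wedge g_\ell=\sum_J\zeta_Je_J$. The $\zeta_J$ are polynomials of degree at most $\sum_{i\le\ell}d_i$. There is $u\in E(T)^\times$ with $f_J\zeta_J=u\varphi_J$ for all $J$.

Let $\operatorname{ord}$ denote the order of vanishing at $T=a_{j,Y}$. Nonzero elements of $K(T)$ have order zero, because $a_{j,Y}$ is transcendental over $K$. By Step 3,
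$$\operatorname{ord}\zeta_J+|J\cap Y|=\operatorname{ord}u\qquad\text{whenever }\varphi_J\ne0 .$$
Hence $\operatorname{ord}u\ge m_\varphi(Y)$, and so $\operatorname{ord}\zeta_{J_0}\ge m_\varphi(Y)-|J_0\cap Y|$. Summing over the distinct points $a_{j,Y}$ gives
$$\sum_{i\le\ell}d_i\ \ge\ \deg\zeta_{J_0}\ \ge\ \sum_jw_{\pi_j}(\varphi).$$
Substitute this in (7), and apply Lemma 4 to $F$ over the field $E(T)$. This proves (4). ∎

## 5. Proof of Theorem A

### The inequality $\lambda\le\nu^*(P)$

Suppose that $Z_p(R)\ne0$. Give $e_\alpha$ the multidegree $\chi_\alpha$, and put $\chi_J=\sum_{\alpha\in J}\chi_\alpha$. Choose a nonzero multihomogeneous element
$$\sum_Jz_J\,e_J\otimes t^{u-\chi_J}\in Z_p(R).$$
Then $u(-\infty)=p+h+1$, and $z=\sum_Jz_Je_J$ satisfies $\partial z=0$.

Whenever $z_J\neq0$, the function $u-\chi_J$ is strictly order-reversing. Since $\chi_J(a)-\chi_J(b)=|J\cap L(a,b)|$ for $a<b$, we get
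$$m_z(L(a,b))\le u(a)-u(b)-1 .$$
Summing along $C\cup\{\pm\infty\}$ gives, for every chain $C$ of $P$,
$$w_{\pi_C}(z)\le(p+h+1)-(|C|+1)-p=h-|C|. \tag{8}$$

By linear programming duality for (2), there are rational numbers $\eta_\alpha,\gamma_C\ge0$ with
$$\sum_\alpha\eta_\alpha+\sum_C\gamma_C(h-|C|)=\nu^*(P)$$
such that every interval $\Delta$ satisfies
$$|\Delta|-1-\sum_{C:\,C\cap D(\Delta)\ne\emptyset}\gamma_C\ \le\ \sum_{\alpha\in\Delta}\eta_\alpha. \tag{9}$$
By Theorem 3, (3) and (8), there is a partition $\Pi$ of $L$ with
$$p-\sum_C\gamma_C(h-|C|)\le\sum_{\Delta\in\Pi}\Big(|\Delta|-1-\sum_{C:\,C\cap D(\Delta)\ne\emptyset}\gamma_C\Big). \tag{10}$$

We may assume that all blocks of $\Pi$ are intervals. Indeed, if a block $\Delta$ is not an interval, then another block $\Delta'$ contains an element $\alpha$ of $[\bigcap\Delta,\bigcup\Delta]$. We have $D(\Delta\cup\{\alpha\})=D(\Delta)$, and hence $D(\Delta\cup\Delta')=D(\Delta)\cup D(\Delta')$. So merging $\Delta$ and $\Delta'$ does not decrease the right side of (10). After finitely many mergers, all blocks are intervals.

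By (9), the right side of (10) is then at most $\sum_\alpha\eta_\alpha$. Thus $p\le\nu^*(P)$.

### The inequality $\nu^*(P)\le\sigma(P)$

An interval $\Delta$ is isomorphic to the lattice of order ideals of $D(\Delta)$. So $|\Delta|-1$ is the number of nonempty antichains in $D(\Delta)$. The value of a fractional packing is therefore
$$\sum_A\ \sum_{\Delta:\,A\subseteq D(\Delta)}y_\Delta .$$
For $q\in A$, apply (2) to a largest chain containing $q$. This shows that the inner sum is at most $s(q)$, as required.

### The inequality $\max s(q)\le\nu(P)$

Fix a longest chain $C_0=\{r_1<\dots<r_h\}$. A set $Q\subseteq P$ is *convex* if $a<x<b$ with $a,b\in Q$ implies $x\in Q$.

**Lemma 5.** *Let $Q\subseteq P\setminus C_0$ be nonempty and convex. Suppose that exactly $g$ elements of $C_0$ are incomparable with every element of $Q$. Then for at least $g+1$ values of $j$ there is an interval $\Delta$ with $D(\Delta)=Q$, all of whose members meet $C_0$ in $\{r_1,\dots,r_j\}$.*

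*Proof.* Let $r_1,\dots,r_a$ be the elements of $C_0$ that lie below some element of $Q$. Let $r_b,\dots,r_h$ be those that lie above some element of $Q$. We take $a=0$, respectively $b=h+1$, if there are none. By convexity $a<b$, so $g=b-a-1$.

For $a\le j<b$, let $\beta$ be the ideal generated by $Q\cup\{r_1,\dots,r_j\}$. Since $Q$ is convex and $j<b$, no element of $\beta\setminus Q$ lies above an element of $Q$. So $\beta\setminus Q$ is an ideal, and $\Delta=[\beta\setminus Q,\beta]$ has the required properties. ∎

Intervals that belong to different values of $j$ are disjoint.

Now let $s(q)\ge1$. The element $q$ and the elements of $C_0$ comparable with it form a chain. So at least $s(q)+1$ elements of $C_0$ are incomparable with $q$. Lemma 5 provides $s(q)$ disjoint intervals with $D(\Delta)=\{q\}$, and these form a packing of value $s(q)$.

Together with Proposition 2, this proves Theorem A. ∎

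## 6. Proof of Theorem B

Put $Q_k=\{q\in P:s(q)\ge k\}$ and $m=\max_qs(q)$. Consider the following condition.

> $(*)$ For $1\le k\le m$, the set $Q_k$ is convex, and at least $k-1$ elements of $C_0$ are incomparable with every element of $Q_k$.

**Condition $(*)$ implies $\lambda=\sigma(P)$.** Lemma 5 offers at least $k$ values of $j$ for $Q_k$. Choosing distinct values successively for $k=1,\dots,m$, we obtain disjoint intervals
$$\Delta_1,\dots,\Delta_m\quad\text{with}\quad D(\Delta_k)=Q_k. \tag{11}$$
A nonempty chain $C$ meets exactly $\max_{q\in C}s(q)$ of the sets $Q_k$, and this number is at most $h-|C|$. So (11) is a packing.

A nonempty antichain $A$ lies in exactly $\min_{q\in A}s(q)$ of the sets $Q_k$. So the packing has value $\sigma(P)$, and Theorem A gives $\lambda=\sigma(P)$.

It remains to verify $(*)$ in each case. A chain through an element of $Q_k$ has at most $h-k$ elements. Hence at most $h-k-1$ elements of $C_0$ lie below some element of $Q_k$, and at most $h-k-1$ lie above some element of $Q_k$.

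**Pure principal ideals or filters.** Suppose that all principal ideals are pure, and let $a<b$. A largest chain through $b$ can be rerouted below $b$ to pass through $a$ without changing its size. So $s(a)\le s(b)$.

Thus $Q_k$ is a filter. It is therefore convex, and no element of $C_0$ lies above an element of $Q_k$. At least $k+1$ elements of $C_0$ are then incomparable with all of $Q_k$, so $(*)$ holds. The case of pure principal filters follows because $(*)$ is self-dual.

**Rank at most 3.** Here $h\le4$. The number of elements of $C_0$ incomparable with all of $Q_k$ is at least
$$h-2(h-k-1)\ge2k-2\ge k-1.$$

For convexity, let $a<x<b$ with $a,b\in Q_k$. Then $3\le h-k$, so $h=4$ and $k=1$. If $x\notin Q_1$, then $x$ lies on a chain with four elements, two of which are on the same side of $x$. These two, together with $x$ and one of $a,b$, form a chain with four elements. This contradicts $a,b\in Q_1$. ∎

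**Example 6.** Let $P$ consist of a chain $r_1<\dots<r_5$ and three further elements $a,b,q$, with the order generated by the additional relations
$$a<r_3<b,\qquad r_2<q<r_5 .$$
Then $\operatorname{rank}P=4$, $|L|=18$, $c=9$ and $\rho=3$. The elements $a,b,q$ have slack 1. The nonempty antichains among them are $\{a\},\{b\},\{q\},\{a,q\},\{b,q\}$, so $\sigma(P)=5$.

If $y_\Delta>0$ in a fractional packing, then $D(\Delta)$ is convex and avoids every $r_i$. So it cannot contain both $a$ and $b$. Hence
$$|\Delta|-1\le \mathbf 1_{a\in D(\Delta)}+\mathbf 1_{b\in D(\Delta)}+2\cdot\mathbf 1_{q\in D(\Delta)},$$
and (2) gives $\nu^*(P)\le4$. The intervals
$$[\{r_1,r_2\},\{r_1,r_2,a,q\}]\quad\text{and}\quad[\{r_1,r_2,r_3,a\},\{r_1,r_2,r_3,a,b\}]$$
form a packing of value 4.

Thus $\lambda=4<\sigma(P)$. Theorem A still determines the last row, which is nonzero exactly for $5\le i\le9$.

**Remark 7 (comparison with Green's bound).** We always have
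$$\sigma(P)\le\dim(\omega_R)_{h+1}-1=\beta_{c,c+\rho}-1 .$$
To see this, let $v(q)$ be the largest size of a chain of $P$ with least element $q$. Put $v(\infty)=0$, $v(-\infty)=h+1$ and $s(\pm\infty)=0$. Both $v$ and $v+s$ are strictly order-reversing; for the latter, note that $h+1-v(q)-s(q)$ is the largest size of a chain with greatest element $q$.

Choose an order ideal $\beta_k$ of each $Q_k$. For $a<b$, we can have $b\in\beta_k$ and $a\notin\beta_k$ only if $s(a)<k\le s(b)$. Hence $v+\sum_k\mathbf 1_{\beta_k}$ is strictly order-reversing of degree $h+1$. A sum of nonempty finite sets $A_k\subseteq\mathbb Z^n$ has at least $1+\sum_k(|A_k|-1)$ elements, so we obtain at least $1+\sigma(P)$ such functions.

For two disjoint chains with $2a$ and $a$ elements, $\sigma(P)=a^2$, while Green's bound is $\binom{2a}{a}-1$.

## 7. Proof of Theorem C

### Segre products

Here $P$ is the disjoint union of chains with $a_1,\dots,a_n$ elements, so Theorem B applies. The elements of the $k$-th chain have slack $a_1-a_k$.

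Put $N_k=\prod_{l\ge k}(a_l+1)$, with $N_{n+1}=1$. There are $a_kN_{k+1}$ antichains that meet the $k$-th chain and no earlier one. Hence
$$\sigma(P)=\sum_{k\ge2}(a_1-a_k)a_kN_{k+1}.$$
Since $N_2-1=\sum_{k\ge2}a_kN_{k+1}$, we have
$$c=N_1-1-\sum_{k\ge1}a_k=(a_1+1)\sum_{k\ge2}a_kN_{k+1}-\sum_{k\ge2}a_k .$$
So $c-\sigma(P)=\sum_{k\ge2}a_k(N_k-1)$, as claimed. ∎

For $\mathbb P^2\times\mathbb P^2\times\mathbb P^1$ this gives $11\le i\le12$, in agreement with the Betti table computed in [ORS].

### Schubert varieties

Let $K=\mathbb C$ and $\mu=(\mu_1\ge\dots\ge\mu_d\ge1)$. Let $P=\{(i,j):1\le i\le d,\ 1\le j\le\mu_i\}$, ordered componentwise. Then $L$ is the set of partitions $\gamma\subseteq\mu$.

Let $U$ be the matrix whose $i$-th row has indeterminates in its first $\mu_i+d+1-i$ columns and zeros elsewhere. The homogeneous coordinate ring $B$ of $X_\mu$ is generated by the minors
$$p_\gamma=\det\big(U_{i,\,\gamma_l+d+1-l}\big)_{1\le i,l\le d},\qquad\gamma\in L .$$
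We regard $B$ as a quotient of $S$ through $x_\gamma\mapsto p_\gamma$. We use two known facts.

**(a)** The ring $B$ is a normal Cohen–Macaulay domain [BV], and its defining ideal has a Gröbner degeneration to $I_L$ [GL]. In particular, $B$ and $R$ have the same Hilbert series, and $\beta_{ij}(B)\le\beta_{ij}(R)$.

**(b)** The Schubert divisors of $X_\mu$ are $X_{\mu\setminus\kappa}$, where $\kappa=(i,j)$ runs over the maximal elements of $P$. The coordinate $p_\gamma$ vanishes on $X_{\mu\setminus\kappa}$ if $\kappa\in\gamma$. A canonical divisor is
$$K_{X_\mu}=-\sum_{\kappa=(i,j)}(i+j)\,X_{\mu\setminus\kappa};$$
see [Pe, §4] and [BV, §8]. Hence $\omega_B$ is, as a graded module, the ideal of forms that vanish to order at least $i+j$ along each $X_{\mu\setminus\kappa}$.

By (a), Theorem A and Lemma 1, it suffices to show that $Z_{\sigma(P)}(B)\ne0$.

The principal ideals of $P$ are rectangles, hence pure. So the $Q_k$ are filters, and we have the disjoint intervals $\Delta_k=[\alpha_k,\beta_k]$ of (11).

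**Claim.** *Let $[\alpha,\beta]$ be an interval such that $Q=\beta\setminus\alpha$ is a filter of $P$. For $\gamma\in[\alpha,\beta]$, put $\gamma^+=\gamma\cup(P\setminus Q)$. Then $p_\gamma/p_\beta=p_{\gamma^+}/p_\mu$.*

*Proof of the claim.* If $\gamma_i\ge\mu_{i+1}$, the matrix defining $p_\gamma$ is block triangular, with a break between rows $i$ and $i+1$.

Call a row of the diagram *active* if it meets $Q$. Since $Q$ is a filter, the last cell of an active row lies in $Q$. So the whole row lies in $\beta$. There is a break between any two adjacent rows of which exactly one is active:

- If row $i$ is inactive and row $i+1$ is active, then $\gamma_i=\beta_i\ge\beta_{i+1}=\mu_{i+1}$.
- If row $i$ is active and row $i+1$ is inactive, then $(i,\mu_{i+1})$ lies in $\beta$ but not in the filter $Q$. So it lies in $\alpha$, and $\gamma_i\ge\mu_{i+1}$.

Thus $p_\gamma$ is the product of a factor that depends only on the active rows of $\gamma$ and a factor that depends only on its inactive rows. The same factorization holds on the interval $[P\setminus Q,P]$.

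The inactive factors cancel in both $p_\gamma/p_\beta$ and $p_{\gamma^+}/p_\mu$. In the active rows, $\gamma$ agrees with $\gamma^+$, and $\beta$ agrees with $\mu$. This proves the claim.

Over the fraction field of $B$, consider the nonzero Koszul cycle
$$Z=\frac{p_\mu^{\,h+1}}{p_{\beta_1}\cdots p_{\beta_m}}\ \delta(e_{\Delta_1})\wedge\dots\wedge\delta(e_{\Delta_m}).$$
It has exterior degree $\sigma(P)$. By the claim, each of its nonzero coefficients has the form
$$\pm\,p_\mu^{\,h+1-m}\,p_{\theta_1}\cdots p_{\theta_m},\qquad\text{with }\theta_k\in L\text{ and }\theta_k\supseteq P\setminus Q_k .$$
This is an element of $B_{h+1}$.

Let $\kappa=(i,j)$ be maximal in $P$. Then $s(\kappa)=h+1-i-j$, and $\kappa\in\theta_k$ for all $k>s(\kappa)$. So at least
$$(h+1-m)+(m-s(\kappa))=i+j$$
of the factors vanish on $X_{\mu\setminus\kappa}$. By (b), every coefficient lies in $(\omega_B)_{h+1}$. Hence $0\ne Z\in Z_{\sigma(P)}(B)$. ∎
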